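\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,cmll,graphicx}

\newcommand{\PiL}{\mathsf{PiL}}
\newcommand{\New}{\text{\reflectbox{\textsf{N}}}}
\newcommand{\Ya}{\text{\reflectbox{\textsf{R}}}}
\newcommand{\pre}{\mathbin{\blacktriangleleft}}
\newcommand{\then}{\mathbin{\blacktriangleright}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\msg}[3][]{\mathit{#2}_{#1}\langle #3\rangle}
\newcommand{\on}{{\upharpoonright}}

\begin{document}
\title{Deadlock-Freedom as Provability,\\ without Race-Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that provability in the logic $\PiL$ characterises deadlock-freedom for all closed finite processes of the $\pi$-calculus, including those with races. The known characterisation requires race-freedom. We add no rule to the logic and change only the translation of prefixes. A process of size $n$ becomes a formula of size $O(n\log n)$, which is optimal under a complexity-theoretic assumption. With non-wellfounded derivations, the same translation covers arbitrary guarded recursion.

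We also prove that the projections of well-formed choreographies are exactly the closed lock-free processes, in the presence of races, channel passing, nested parallelism and recursion. For finite processes, these are exactly the closed deadlock-free ones.
\end{abstract}

\section{Introduction}

In the \emph{processes-as-formulas} approach to concurrency, a sequent describes the state of a system and proof search executes it~\cite{miller,bruscoli}. Acclavio, Manara and Montesi~\cite{AMM} used this approach to characterise a safety property. They translate each finite process of the $\pi$-calculus into a formula of the logic $\PiL$~\cite{AM}, and show that a \emph{race-free} process is deadlock-free exactly when its formula is provable. From this they derive a completeness theorem for choreographies, for processes which are moreover \emph{flat}, that is, have parallel composition and restriction only at the top level. With Peressotti, they have since treated tail-recursive networks in which each pair of processes has a private channel, so that races cannot arise~\cite{AMMP}.

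There is a good reason for excluding races. When two senders compete for one receiver, proof search may choose the winner. A proof therefore shows that \emph{some} way of resolving races avoids deadlocks, whereas deadlock-freedom concerns \emph{all} of them. The additive conjunction can enumerate alternatives written in a formula, but the possible partners of a prefix are not written in that prefix. They depend on the rest of the system and on the names received so far.

In this paper we show that the rules of $\PiL$ can nevertheless enumerate these partners, and we remove the race-freedom hypothesis.

\subsection{Contributions of the paper}

The \emph{width} of a process is the supremum of the number of threads it can have at one time. For a finite process it is at most the size.

\begin{enumerate}
\item We define translations $\tr{\cdot}_N$, for $N\in\mathbb N\cup\{\infty\}$, which treat $\Nil$, parallel composition, restriction and internal choice as in~\cite{AMM}. For every closed process $P$ of width at most $2^N$,
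\[
P\text{ is deadlock-free}\iff{}\vdash\tr P_N
\]
(Theorem~\ref{thm:main}). If $P$ and $N$ are finite, this is provability in $\PiL$ itself. For recursive processes we use the same rules and allow infinite derivations, which can be made circular if the width is finite. For $N=\infty$ the width condition is vacuous. Free names are handled by restricting them.

\item We show why the result takes this form. Restricting free names is necessary, and so is changing the translation of prefixes (Proposition~\ref{prop:limits}). The size bound $O(n\log n)$ cannot be lowered unless nondeterministic linear time on random access machines has subexponential co-nondeterministic algorithms (Theorem~\ref{thm:size}).

\item We give a choreographic language with sums and spawning, and prove that a closed process is lock-free exactly when it is the projection of a well-formed choreography (Theorem~\ref{thm:chor}). The process need not be race-free, flat or finite. The choreography is finite for finite processes, and regular for recursive processes of finite width.
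\end{enumerate}

The idea behind the first result is to let threads register with an \emph{arbiter}, which keeps them in the leaves of a binary tree. Additive conjunctions steer two pointers down the tree, so a proof must account for every pair of threads. Any prefix may start an arbiter, and a proof might try to hide a race by giving the competitors to different arbiters. The nominal quantifiers of $\PiL$ prevent this, because they let at most one arbiter claim each channel.

\subsection{Structure of the paper}

Section~\ref{sec:logic} recalls $\PiL$ and describes proof search as a game. Section~\ref{sec:pi} gives the translation and proves the main theorem. Section~\ref{sec:chor} treats choreographies. Sections~\ref{sec:rel} and~\ref{sec:conc} discuss related and future work. The proofs about size and finite representations are in the appendix.

\section{Non-commutative Logic and Proof Search}\label{sec:logic}

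\subsection{The system $\PiL$}

We follow~\cite{AM,AMM}. \emph{Atoms} are $\langle x!u\rangle$ and their duals $(x?u)$, where $x$ is a variable and $u$ is a variable or a constant (a label). \emph{Formulas} are built from atoms and the unit $\circ$ by $\parr$, $\otimes$, $\pre$, the $n$-ary additives $\oplus$ and $\with$, the quantifiers $\forall,\exists$, and the dual nominal quantifiers $\New,\Ya$. They are taken modulo $\alpha$-equivalence. Quantifiers are instantiated by variables.

A \emph{judgement} $S\vdash\Gamma$ consists of a non-empty finite multiset $\Gamma$ of formulas and a \emph{store} $S$. The store is a finite set of entries $x^{\New}$ or $x^{\Ya}$, with at most one entry per variable. The rules are in Figure~\ref{fig:rules}. We write $\vdash A$ if $\varnothing\vdash A$ is derivable. Cut is admissible in $\PiL$~\cite{AM}.

\begin{figure}[t]
\begin{gather*}
\frac{}{S\vdash\langle x!u\rangle,(x?u)}\,\cl{ax}\qquad
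\frac{}{S\vdash\circ}\,\circ\qquad
\frac{S\vdash\Gamma,A,B}{S\vdash\Gamma,A\parr B}\,\parr\qquad
\frac{S_1\vdash\Gamma\quad S_2\vdash\Delta}{S_1,S_2\vdash\Gamma,\Delta}\,\cl{mix}
\\[4pt]
\frac{S_1\vdash\Gamma,A\quad S_2\vdash\Delta,B}{S_1,S_2\vdash\Gamma,\Delta,A\otimes B}\,\otimes\qquad
\frac{S\vdash\Gamma,A_k}{S\vdash\Gamma,\bigoplus_iA_i}\,\oplus\qquad
\frac{(S\vdash\Gamma,A_i)_i}{S\vdash\Gamma,\bigwith_iA_i}\,\with
\\[4pt]
\frac{S_1\vdash\Gamma,A,C\quad S_2\vdash\Delta,B,D}{S_1,S_2\vdash\Gamma,\Delta,A\pre B,C\pre D}\,{\pre}\qquad
\frac{S_1\vdash\Gamma,A\quad S_2\vdash\Delta,B}{S_1,S_2\vdash\Gamma,\Delta,A\pre B}\,{\pre}^\circ
\\[4pt]
\frac{S\vdash\Gamma,A[y/x]}{S\vdash\Gamma,\exists x.A}\,\exists\qquad
\frac{S\vdash\Gamma,A}{S\vdash\Gamma,\forall x.A}\,\forall\qquad
\frac{S\vdash\Gamma,A}{S\vdash\Gamma,\nabla x.A}\,\nabla^\circ
\\[4pt]
\frac{S,x^\nabla\vdash\Gamma,A}{S\vdash\Gamma,\nabla x.A}\,\cl{load}\qquad
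\frac{S\vdash\Gamma,A[y/x]}{S,y^{\nabla^\perp}\vdash\Gamma,\nabla x.A}\,\cl{pop}
\end{gather*}
\caption{The rules of $\PiL$, with $\{\nabla,\nabla^\perp\}=\{\New,\Ya\}$. In $\forall$, $\nabla^\circ$ and $\cl{load}$, the eigenvariable $x$ is not free in the concluding judgement.}\label{fig:rules}
\end{figure}

To model recursion, we allow infinite formulas with finitely many free variables, provided that each infinite path enters the right operand of a $\pre$ infinitely often. The \emph{surface} of a formula, that is, its part outside all such operands, is then finite. We also allow infinite cut-free derivations. All recursion is read as a greatest fixed point, so we put no condition on infinite branches (compare~\cite{BDS,AMMP}).

This adds no derivations of finite formulas, since each premise of a rule is smaller than its conclusion. The \emph{size} $|A|$ of a finite term is its number of nodes. A term is \emph{regular} if it has finitely many subterms up to renaming.

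\subsection{Proof Search as a Game}

A \emph{program} is a formula generated by the following grammar, where $a$ is an atom:
\[
G::=\circ\mid G\parr G\mid a\pre G\mid \textstyle\bigoplus_iG_i\mid\bigwith_iG_i\mid\exists x.G\mid\forall x.G\mid\New x.G\mid\Ya x.G .
\]
A \emph{position} is a store together with a finite multiset of programs. In each move, \emph{Prover} does one of the following:
\begin{itemize}
\item deletes a member $\circ$;
\item \emph{synchronises} two members $a\pre G$ and $a^\perp\pre H$, replacing them by $G,H$;
\item applies bottom-up a rule for $\parr$, $\oplus$, $\with$ or a quantifier.
\end{itemize}
For $\with$, the premise is chosen by \emph{Opponent}. Prover wins a play if the multiset becomes empty or the play is infinite. Derivability and winning are invariant under permutations of variables, so we always take eigenvariables to be new to the whole play.

\begin{remark}\label{rem:nominal}
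In a play starting with the empty store, distinct $\New$-moves use distinct variables, and so do distinct $\Ya$-moves. Indeed, a nominal move either uses a new variable or pops one. A variable can be popped only once, and only by the dual of the quantifier that loaded it.
\end{remark}

\begin{lemma}\label{lem:game}
A judgement $S\vdash\Theta$ consisting of programs is derivable iff Prover has a winning strategy from $(S,\Theta)$.
\end{lemma}
\begin{proof}
A winning strategy unfolds into a derivation. A deletion becomes the rule $\circ$, combined with $\cl{mix}$ if other formulas remain. A synchronisation becomes the rule $\pre$ with an axiom as left premise. The other moves are rules.

Conversely, Prover maintains a list of derivable judgements $S_i\vdash\Gamma_i$, initially just $S\vdash\Theta$, with the following properties.
\begin{itemize}
\item The $S_i$ are disjoint subsets of the current store.
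\item Each $\Gamma_i$ consists of programs and atoms. Each atom in $\Gamma_i$ is \emph{linked} to its own program in some $\Gamma_j$ with $j>i$.
\item The position consists of the unlinked programs and of $a\pre G$ for each link from $a$ to $G$.
\end{itemize}
The programs of $\Gamma_1$ are unlinked, so they belong to the position. Prover inspects the last rule in a derivation of the first judgement.

If it is $\cl{mix}$, $\pre$ or ${\pre}^\circ$, Prover replaces the judgement by its two premises, the left one first, and links each newly exposed atom to its continuation. No move is made. The total surface of the first judgement shrinks, so this happens only finitely often in a row.

If it is $\circ$, Prover deletes the unit and drops the judgement. If it is $\cl{ax}$, the two atoms are linked to programs $G,H$. Prover synchronises the corresponding members of the position and drops the judgement, leaving $G,H$ unlinked. In the other cases, Prover plays the rule and replaces the judgement by the resulting premise.

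The properties are preserved, and the list is empty only if the position is. Hence Prover is never stuck in a non-empty position.\qed
\end{proof}

We use the standard encoding of tuples by a private channel~\cite{milner}. Reserve finitely many constants as \emph{tags}, each with a fixed arity. For a tag $p$ and variables $u_1,\dots,u_k$, define the \emph{message} $m=p\langle u_1,\dots,u_k\rangle$ and the \emph{guard} $m\then G$ by
\begin{align*}
m&=\forall w.\ \langle w!p\rangle\pre\langle w!u_1\rangle\pre\cdots\pre\langle w!u_k\rangle\pre\circ,\\
m\then G&=\exists w.\ (w?p)\pre(w?u_1)\pre\cdots\pre(w?u_k)\pre G,
\end{align*}
where $w$ is fresh and $\pre$ is bracketed to the right. We write $m_1,\dots,m_j\then G$ for $m_1\then(\cdots(m_j\then G))$.

The \emph{coarse game} is played on programs whose atoms all belong to messages and guards. It treats these as indivisible. In place of synchronisation it has \emph{consumption}, which replaces the members $m_1,\dots,m_j$ and $(m_1,\dots,m_j\then G)$ by $G$.

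\begin{lemma}\label{lem:coarse}
Such a program is provable iff Prover wins the coarse game on it.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:game} it suffices to compare the two games. A consumption is a finite sequence of ordinary moves, which gives one direction.

For the other, Prover runs an ordinary winning strategy in the background and copies all moves made outside messages and guards. The output atoms with subject $w$ come from a single message, and only its first atom carries a constant. So at most one guard starts reading this message. The two then advance together, and they finish only if their tags and arguments agree.

When a guard $m_1,\dots,m_j\then G$ passes its last atom, it has therefore read $j$ distinct occurrences of the required messages, touched by no other guard. At that moment Prover plays the consumption. Only finitely many background moves in a row produce no coarse move. If the background position becomes empty, so does the coarse one.\qed
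\end{proof}

From now on, all games are coarse.

\section{Embedding Processes with Races in $\PiL$}\label{sec:pi}

\subsection{The $\pi$-calculus and its runs}

We use the calculus of~\cite{AMM}, over a fixed finite set $\mathcal L$ of labels:
\begin{align*}
P,Q::={}&\Nil\ \mid\ (P|Q)\ \mid\ (\nu x)P\ \mid\ x!\langle y\rangle.P\ \mid\ x?(y).P\\
&\mid\ x\triangleleft\{\ell:P_\ell\}_{\ell\in L}\ \mid\ x\triangleright\{\ell:P_\ell\}_{\ell\in L}
\qquad(\varnothing\ne L\subseteq\mathcal L).
\end{align*}
The last four constructors are the \emph{prefixes}: send, receive, selection and branching. We allow infinite processes with finitely many free names, in which each infinite path crosses infinitely many prefixes. Finite systems of guarded recursive definitions with name parameters unfold to regular processes of this form. A process is \emph{closed} if it has no free names.

A selection with $|L|\ge2$ is a \emph{choice}. Every other prefixed process is a \emph{thread}, with \emph{subject} $x$ and with the following data, where $*\notin\mathcal L$.
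\[
\begin{array}{l|c|c|c|l}
\text{thread }T&\text{ kind }&\text{ labels }\lambda(T)\ &\text{ object }&\ \text{continuations}\\\hline
x!\langle y\rangle.P&*&\{*\}&y&\ T_*(z)=P\\
x\triangleleft\{\ell:P\}&\ell&\{\ell\}&x&\ T_\ell(z)=P\\
x?(y).P&\{*\}&\{*\}&x&\ T_*(z)=P[z/y]\\
x\triangleright\{\ell:P_\ell\}_{\ell\in L}\ &L&L&x&\ T_\ell(z)=P_\ell
\end{array}
\]
The first two rows are \emph{outputs} and the last two are \emph{inputs}. A pair of kinds $(\kappa,\kappa')$ is \emph{compatible} if $\kappa$ is an output kind, $\kappa'$ is an input kind, and $\kappa\in\kappa'$. An output and an input \emph{match} if they have the same subject and compatible kinds.

We present the usual reduction semantics in chemical style~\cite{cham}. A \emph{configuration} is a finite multiset of processes, with $\Nil$ omitted. An \emph{administrative} step does one of three things: it splits $P|Q$ into $P,Q$; it replaces $(\nu x)P$ by $P$, with $x$ new; or it replaces a choice by one of its selections $x\triangleleft\{\ell:P_\ell\}$. Only finitely many administrative steps can occur in a row. A \emph{communication} replaces an output $T$, of kind $\ell$ and object $y$, and a matching input $U$ by $T_\ell(y),U_\ell(y)$.

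A \emph{run} is a finite sequence of steps. We distinguish the processes occurring in a run by their addresses in the initial term. A configuration is \emph{dead} if it is non-empty and has no step. Thus it consists of threads, no two of which match.

\begin{definition}
A process $P$ is \emph{deadlock-free} if no dead configuration is reachable from $P$. It is \emph{lock-free} if each thread of each reachable configuration is consumed by some run from that configuration. It is \emph{race-free} if no reachable configuration has two members starting with the same prefix constructor on the same subject. Its \emph{width} is the supremum of the number of threads in a reachable configuration.
\end{definition}

Lock-freedom implies deadlock-freedom. For finite processes the converse holds too, because every maximal run of a deadlock-free process ends in the empty configuration. Restricting the free names of $P$ affects none of these notions.

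\begin{proposition}\label{prop:limits}
Let $\tau$ translate finite processes into finite formulas.
\begin{enumerate}
\item If $\tau(P|Q)=\tau(P)\parr\tau(Q)$, then provability of $\tau(P)$ does not characterise deadlock-freedom of processes with free names.
\item If $\vdash\tau(P')\multimap\tau(P)$ whenever $P$ reduces to $P'$ by a communication, then provability of $\tau(P)$ does not characterise deadlock-freedom of closed processes.
\end{enumerate}
\end{proposition}
\begin{proof}
Omitting objects, let $A=a!.a?$, $B=a?.a!$ and $R=A|B$. Then $R$ is deadlock-free, but $R|R$ is not:
\[
A,B,A,B\ \to\ a?,a!,A,B\ \to\ a!,a?,B\ \to\ B .
\]
For (1), $\vdash\tau(R)$ gives $\vdash\tau(R|R)$ by $\cl{mix}$ and $\parr$. For (2), the process $(\nu a)(R|R)$ also reduces by two communications to a deadlock-free process, by running one copy of $R$. Admissibility of cut then gives $\vdash\tau((\nu a)(R|R))$.\qed
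\end{proof}

The translation of~\cite{AMM} turns communications into implications, so it falls under~(2).

\subsection{Translating Processes into Formulas}

An arbiter is identified by a variable $s$, which is also the root of its tree. A thread is described by its kind $\kappa$ and a triple $d=(x,y,t)$ of its subject, its object and a fresh identifier. We use the following messages.
\begin{itemize}
\item $\msg[\kappa]{req}{d}$ asks for a thread to be registered, and $\msg[\ell]{go}{t,y}$ tells it to continue.
\item $\msg{own}{s,x}$ says that $s$ owns the channel $x$.
\item $\msg{node}{s,u,u_0,u_1}$ describes an inner vertex $u$ and its children.
\item $\msg[\kappa]{leaf}{s,u,d}$ describes a leaf \emph{occupied} by a thread. A \emph{vacant} leaf is $\msg{vac}{s,u}=\msg[\varnothing]{leaf}{s,u,s,s,s}$, where $\varnothing$ is an extra kind compatible with nothing.
\item $\msg{idle}{s}$, $\msg{pick}{s,u,v}$, $\msg{stop}{s}$ and $\msg{quit}{s}$ are the \emph{control messages} of $s$.
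\end{itemize}

\begin{figure}[t]
\small
\[
\begin{array}{l@{\quad}l}
\cl{start}&\Rightarrow\forall s.(\msg{idle}{s}\parr\msg{vac}{s,s})\\[3pt]
\cl{claim}&\msg{idle}{s}\Rightarrow\Ya x.(\msg{idle}{s}\parr\msg{own}{s,x})\\[3pt]
\cl{grow}&\msg{idle}{s},\ \msg[\kappa]{leaf}{s,u,d}\\
&\quad\Rightarrow\forall u_0.\forall u_1.(\msg{idle}{s}\parr\msg{node}{s,u,u_0,u_1}\parr\msg[\kappa]{leaf}{s,u_0,d}\parr\msg{vac}{s,u_1})\\[3pt]
\cl{admit}&\msg{idle}{s},\ \msg{own}{s,x},\ \msg{vac}{s,u},\ \msg[\kappa]{req}{x,y,t}\\
&\quad\Rightarrow\msg{idle}{s}\parr\msg{own}{s,x}\parr\msg[\kappa]{leaf}{s,u,x,y,t}\\[3pt]\hline\\[-7pt]
\cl{offer}&\msg{idle}{s}\Rightarrow\msg{stop}{s}\with\msg{pick}{s,s,s}\\[3pt]
\cl{left}&\msg{pick}{s,u,v},\ \msg{node}{s,u,u_0,u_1}\\
&\quad\Rightarrow\msg{node}{s,u,u_0,u_1}\parr(\msg{pick}{s,u_0,v}\with\msg{pick}{s,u_1,v})\\[3pt]
\cl{right}&\msg{pick}{s,u,v},\ \msg{node}{s,v,v_0,v_1}\\
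&\quad\Rightarrow\msg{node}{s,v,v_0,v_1}\parr(\msg{pick}{s,u,v_0}\with\msg{pick}{s,u,v_1})\\[3pt]
\cl{fire}&\msg{pick}{s,u,v},\ \msg[\ell]{leaf}{s,u,x,y,t},\ \msg[L]{leaf}{s,v,x,y',t'}\\
&\quad\Rightarrow\msg{idle}{s}\parr\msg{vac}{s,u}\parr\msg{vac}{s,v}\parr\msg[\ell]{go}{t,y}\parr\msg[\ell]{go}{t',y}\\[3pt]\hline\\[-7pt]
\cl{same}&\msg{pick}{s,u,u},\ \msg[\kappa]{leaf}{s,u,d}\Rightarrow\msg{quit}{s}\\[3pt]
\cl{kind}&\msg{pick}{s,u,v},\ \msg[\kappa]{leaf}{s,u,d},\ \msg[\kappa']{leaf}{s,v,d'}\Rightarrow\msg{quit}{s}\\[3pt]
\cl{chan}&\msg{pick}{s,u,v},\ \msg[\kappa]{leaf}{s,u,x,y,t},\ \msg[\kappa']{leaf}{s,v,x',y',t'},\\
&\quad\msg{own}{s,x},\ \msg{own}{s,x'}\Rightarrow\msg{quit}{s}\\[3pt]
\cl{live}&\msg{stop}{s},\ \msg[\ell]{leaf}{s,u,x,y,t},\ \msg[L]{leaf}{s,v,x,y',t'}\Rightarrow\msg{quit}{s}\\[3pt]
\cl{drop}&\msg{quit}{s},\ \msg[\kappa]{leaf}{s,u,d}\Rightarrow\msg{quit}{s}
\end{array}
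\]
\caption{The clauses of an arbiter, one for each choice of kinds. In $\cl{fire}$ and $\cl{live}$, the pair $(\ell,L)$ is compatible. In $\cl{kind}$, the pair $(\kappa,\kappa')$ is not. On right-hand sides, each message $m$ stands for $\circ\oplus m$, \emph{except} $\mathit{go}$ messages and occupied leaves.}\label{fig:clauses}
\end{figure}

Figure~\ref{fig:clauses} gives the behaviour of arbiters as a finite set of \emph{clauses}. The first group registers threads. With $\cl{offer}$, Opponent either asks to see a matching pair, which Prover exhibits by $\cl{live}$, or selects two leaves. Prover must fire the selected pair, unless one of $\cl{same}$, $\cl{kind}$ and $\cl{chan}$ shows that it cannot communicate. Note that $\cl{chan}$ certifies $x\ne x'$ by consuming two ownership messages.

A formula $\circ\oplus G$ is \emph{optional}, as Prover may discard it. For a clause $c=(\vec m\Rightarrow B)$, with $\vec v$ the variables of $\vec m$, put
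\[
c^0=\circ,\qquad c^{k+1}=\circ\oplus\exists\vec v.\big(\vec m\then(B\parr c^k)\big),
\]
and let $c^\infty$ be the infinite unfolding of the second equation. So $c^k$ allows up to $k$ applications of $c$. The \emph{kit} $K_N$ is the $\parr$ of $\cl{left}^N$, $\cl{right}^N$, and $c^1$ for all other clauses $c$. It is a closed formula and does not depend on any process.

\begin{definition}[Processes as Formulas]
For $N\in\mathbb N\cup\{\infty\}$, let
\begin{gather*}
\tr\Nil_N=\circ,\qquad\tr{P|Q}_N=\tr P_N\parr\tr Q_N,\qquad\tr{(\nu x)P}_N=\New x.\tr P_N,\\
\tr{x\triangleleft\{\ell:P_\ell\}_{\ell\in L}}_N=\bigwith_{\ell\in L}\tr{x\triangleleft\{\ell:P_\ell\}}_N\qquad(|L|\ge2).
\end{gather*}
For a thread $T$ of kind $\kappa$, subject $x$ and object $y$, and with $t,z$ fresh, let
\[
\tr T_N=\forall t.\Big(\msg[\kappa]{req}{x,y,t}\parr K_N\parr
\underbrace{\Big(\circ\oplus\bigoplus_{\ell\in\lambda(T)}\exists z.\big(\msg[\ell]{go}{t,z}\then\tr{T_\ell(z)}_N\big)\Big)}_{\text{the body of }T}\Big).
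\]
\end{definition}

The translation commutes with substitution of names. For finite $P$ and $N$, the formula $\tr P_N$ is finite and has size $O((N+1)|P|)$, with a constant depending only on $\mathcal L$.

\subsection{Deadlock-Freedom as Provability in $\PiL$}

Consider a play from $\tr P_N$ with empty store. An \emph{arbiter} is a variable introduced by $\cl{start}$. A message on the right of an applied clause is \emph{issued} once the quantifiers and the $\with$ above it have been played. It is \emph{pending} from then until it is consumed. In particular, a discarded message stays pending forever.

\begin{lemma}\label{lem:inv}
The following hold throughout the play.
\begin{enumerate}
\item Each arbiter has at most one pending control message.
\item If $\mathit{idle}$, $\mathit{pick}$ or $\mathit{stop}$ is pending for $s$, then the pending $\mathit{node}$ and $\mathit{leaf}$ messages of $s$ describe a finite binary tree with root $s$, with one message per vertex. The pointers $u,v$ of a pending $\msg{pick}{s,u,v}$ are vertices of this tree.
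\item For each $x$, the message $\msg{own}{s,x}$ is ever issued for at most one $s$, and at most one copy is pending at any time.
\end{enumerate}
\end{lemma}
\begin{proof}
The clause $\cl{start}$ creates a new $s$ with one control message and a one-leaf tree. Every other clause consumes a control message of some $s$, touches no message of another arbiter, and issues one control message of $s$, no earlier than its other messages. This proves (1), and shows that the applications concerning $s$ take place one after another.

Among the clauses that do not issue $\mathit{quit}$, only $\cl{grow}$ changes the shape of the tree. It gives a leaf two children, which are new variables. This proves (2).

Finally, $\cl{admit}$ returns the ownership message it consumes. Only $\cl{claim}$ creates one, and distinct applications of $\cl{claim}$ use distinct variables by Remark~\ref{rem:nominal}. This proves (3).\qed
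\end{proof}

We say that $s$ \emph{holds} a thread if a pending leaf of $s$ carries the data of its request.

\begin{lemma}\label{lem:sound}
If $P$ is closed and $\vdash\tr P_N$, then $P$ is deadlock-free.
\end{lemma}
\begin{proof}
Let $\rho$ be a run from $P$ to a dead configuration. Call two threads \emph{partners} if they communicate with each other in $\rho$. By Lemma~\ref{lem:coarse}, it suffices to show that Prover wins no play against the following strategy.
\begin{itemize}
\item At the translation of a choice, Opponent takes the label taken in $\rho$.
\item At an $\cl{offer}$ of an arbiter holding two partners, Opponent fixes such a pair and answers $\mathit{pick}$. Opponent then steers the first pointer towards the leaf of the output, and the second towards the leaf of the input.
\item At any other $\cl{offer}$, Opponent answers $\mathit{stop}$.
\end{itemize}

\emph{Step 1: the play follows $\rho$.} Say that a subprocess \emph{appears} when its translation becomes a member of the position. Each address appears at most once. We prove the following by induction along the play.
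\begin{enumerate}
\item[(a)] Each subprocess that appears occurs in $\rho$, with the same free names once each name of $\rho$ is identified with the variable used by the $\New$-move of its restriction.
\item[(b)] The clauses $\cl{same}$, $\cl{kind}$ and $\cl{chan}$ are never applied, and $\cl{fire}$ is applied only to partners.
\end{enumerate}
The identification in (a) is injective by Remark~\ref{rem:nominal}. Since $\rho$ ends with threads only, it decomposes every parallel composition, restriction and choice occurring in it. So the strategy is well defined, and the corresponding moves preserve~(a).

Suppose that $\msg{pick}{s,u,v}$ is pending. The tree of $s$ has not changed since the last $\cl{offer}$, and $u,v$ lie on the paths to the two leaves fixed by Opponent. Each of the four clauses in (b) requires $u$ and $v$ to be leaves, so they are these two leaves. The leaves are distinct, which excludes $\cl{same}$. Their kinds are compatible, which excludes $\cl{kind}$. Their subjects are equal, which excludes $\cl{chan}$ by Lemma~\ref{lem:inv}(3). This proves (b).

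Consequently, if $\msg[\ell]{go}{t,y}$ is issued, then $t$ identifies a thread $T$ that communicates in $\rho$ with label $\ell$ and object $y$. Only the body of $T$ can consume this message, and that body can consume no other. Doing so makes $T_\ell(y)$ appear, as in $\rho$. So (a) is preserved.

\emph{Step 2: the play is finite.} By (a), finitely many threads appear, and hence finitely many kits. So the clauses other than $\cl{left}$ and $\cl{right}$ are applied finitely often. After each $\cl{offer}$, these two clauses move pointers down a fixed finite tree, so they too are applied finitely often. Each body consumes at most once. Thus there are finitely many consumptions. Every other move shrinks the finite part of the position lying outside guards.

It remains to refute the assumption that the play ends in the empty position. Under this assumption, everything that appears is decomposed. All requests, $\mathit{go}$ messages and occupied leaves are consumed, because they are not optional. In particular, each thread that appears is admitted by the arbiter owning its subject. By (b), that arbiter holds it until it is fired with its partner, or is removed by $\cl{live}$ or $\cl{drop}$. In the latter case Opponent has answered $\mathit{stop}$ to this arbiter, and the arbiter has applied $\cl{live}$.

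\emph{Step 3: all partners are fired.} Otherwise, let $T,U$ be the first pair in $\rho$ which is never fired. All earlier communications of $\rho$ are fired and their $\mathit{go}$ messages are consumed, so $T$ and $U$ both appear. They have the same subject. By Lemma~\ref{lem:inv}(3), they are admitted by the same arbiter $s$.

As they are not fired, Opponent answers $\mathit{stop}$ to $s$ at some point. No $\msg{idle}{s}$ is issued afterwards, so $T$ and $U$ were admitted before, and $s$ held both at that point. But then Opponent would have answered $\mathit{pick}$.

\emph{Step 4: the dead configuration.} By Step 3, every thread of the final configuration of $\rho$ appears. There is at least one, and it has no partner. So its arbiter applies $\cl{live}$, to two matching threads. These occur in $\rho$ and are never fired. By Step 3 they do not communicate in $\rho$, so both belong to its final configuration. This is impossible, as that configuration is dead.\qed
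\end{proof}

\begin{lemma}\label{lem:complete}
If $P$ is closed, deadlock-free and of width at most $2^N$, then $\vdash\tr P_N$.
\end{lemma}
\begin{proof}
We give a winning strategy for Prover, using a single arbiter $s$. Call \emph{reserve} the part of a kit consisting of the last two groups of clauses. The play proceeds in rounds. Each round starts with a non-empty configuration $M$ of threads, reachable from $P$, and with a position consisting of:
\begin{itemize}
\item $\msg{idle}{s}$ and a tree of height at most $N$, holding exactly the threads of $M$;
\item the bodies of these threads, and $|M|$ unused reserves;
\item messages $\msg{own}{s,x}$, including one for each subject in $M$.
\end{itemize}
Moreover, each name $x$ free in $M$ is either owned by $s$ or stored as $x^{\New}$. Prover leaves optional formulas unopened until they are used.

\emph{Registration.} At the beginning, and after each communication, Prover decomposes the newly appeared processes into threads, using $\cl{load}$ for each $\New$. Whatever Opponent chooses, this follows a finite sequence of administrative steps. Prover then registers the new threads one at a time, each with its own kit:
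\begin{enumerate}
\item apply $\cl{start}$ if there is no arbiter yet;
\item apply $\cl{claim}$, popping the subject from the store, if it is not yet owned;
\item apply $\cl{grow}$ to a leaf of least depth if no leaf is vacant;
\item apply $\cl{admit}$, and discard the kit except for its reserve.
\end{enumerate}
When $\cl{grow}$ is applied and $N$ is finite, all leaves are occupied and one more thread is waiting. So there are fewer than $2^N$ leaves, and one has depth less than $N$. The height therefore stays at most $N$. If the resulting configuration is empty, then everything left is optional, and Prover wins by discarding it.

\emph{A round.} Prover applies $\cl{offer}$ from one reserve, and continues with that reserve. If Opponent answers $\mathit{stop}$, Prover applies $\cl{live}$. This is possible because $M$ is not dead.

If Opponent answers $\mathit{pick}$, Prover applies $\cl{left}$ and $\cl{right}$, at most $N$ times each, until both pointers are leaves. If the leaves coincide, Prover applies $\cl{same}$. Otherwise, if their kinds are not compatible, Prover applies $\cl{kind}$. Otherwise both are occupied, and if their subjects differ, Prover applies $\cl{chan}$.

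In all cases so far, $\msg{quit}{s}$ is issued. At most $|M|$ occupied leaves remain, and Prover removes them using one $\cl{drop}$ per reserve. Everything else can be discarded, so Prover wins.

In the remaining case the leaves hold matching threads $T,U$. Prover applies $\cl{fire}$ and lets the two bodies consume the $\mathit{go}$ messages. This yields $\tr{T_\ell(y)}_N$ and $\tr{U_\ell(y)}_N$, as in the communication of $T$ with $U$. Prover discards the used reserve and one more, and registers the new threads. This restores the invariant.

Thus each play reaches the empty position or has infinitely many rounds.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a closed process of width at most $2^N$, where $N\in\mathbb N\cup\{\infty\}$. Then $P$ is deadlock-free iff $\vdash\tr P_N$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}.\qed
\end{proof}

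\begin{corollary}\label{cor:finite}
Let $P$ be any finite process, of size $n$ and with free names $\vec x$. Then $P$ is deadlock-free iff the formula $\New\vec x.\tr P_{\lceil\log_2n\rceil}$, of size $O(n\log n)$, has a finite derivation in $\PiL$.
\end{corollary}

For recursive processes, the derivation has a finite description whenever the width is finite. The proof is in the appendix.

\begin{corollary}\label{cor:circular}
Let $P$ be closed, regular, deadlock-free and of finite width at most $2^N$. Then $\tr P_N$ has a circular derivation, that is, a finite one whose open premises are renamings of judgements below them.
\end{corollary}

\subsection{The Size of the Translation}

For processes of bounded width, the translation has linear size. In general it has a logarithmic overhead, which pays for Opponent's choice among the threads. The next result shows what removing this overhead would entail, even for translations that are not compositional.

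Consider inputs consisting of $m$ integers of value $O(m)$. Let $\mathsf{NLIN}$ be the class of problems accepted by nondeterministic random access machines in $O(m)$ steps, using integers of value $O(m)$~\cite{grandjean}. The appendix fixes the instruction set and gives the proof.

\begin{theorem}\label{thm:size}
Let $\tau$ be a polynomial-time map from finite closed processes to finite formulas, such that $P$ is deadlock-free iff $\vdash\tau(P)$. If $|\tau(P)|=o(|P|\log|P|)$, then the complement of every problem in $\mathsf{NLIN}$ is accepted in nondeterministic time $2^{o(m\log m)}$.
\end{theorem}

Such a machine can guess $\Theta(m\log m)$ bits. The conclusion thus says that an exhaustive search over these bits can always be replaced by a certificate of subexponential size. If this fails, then the bound in Corollary~\ref{cor:finite} is optimal.

\section{Completeness of Choreographies}\label{sec:chor}

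\subsection{Choreographies and Endpoint Projection}

Let $p,q,r$ range over process names, and fix a root name $o$. \emph{Choreographies} are the possibly infinite trees generated by
\begin{align*}
C&::=\mathbf 0\ \mid\ p.(\nu x);C\ \mid\ p\rightsquigarrow q;C\ \mid\ p.k\{\ell:C_\ell\}_{\ell\in L}\ \mid\ \textstyle\sum_{i\in I}\eta_i;C_i,\\
\eta&::=p.k\langle x\rangle\to q.k'(y)\ \mid\ p.k[\ell]\to q.k'\{\ell':Q_{\ell'}\}_{\ell'\in L'},
\end{align*}
where $p\ne q$, $|L|\ge2$, $\ell\notin L'$, and $I$ is finite and non-empty. The three administrative instructions create a channel, spawn a process $q$, and make an internal choice. A sum lists alternative \emph{interactions}. In an interaction, $k$ and $k'$ are the variables by which the two sides know the channel. As in~\cite{AMM}, the $Q_{\ell'}$ record branches which are offered but not selected. Along each path, the bound variables $x$ in $(\nu x)$ and $y$ in $k'(y)$ are pairwise distinct, and each spawned name is new and different from $o$.

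A \emph{projection} of $C$ assigns a process $D\on r$ to each node $D$ and name $r$, subject to the following equations. Here $E$ is the continuation.
\[
\begin{array}{l|l|l}
D&\ D\on p&\ D\on q\\\hline
p.(\nu x);E&\ (\nu x)(E\on p)&\\
p\rightsquigarrow q;E&\ E\on p\mid E\on q&\ \Nil\\
p.k\langle x\rangle\to q.k'(y);E&\ k!\langle x\rangle.E\on p&\ k'?(y).E\on q\\
p.k[\ell]\to q.k'\{\ell':Q_{\ell'}\}_{\ell'};E\ &\ k\triangleleft\{\ell:E\on p\}\ &\ k'\triangleright\{\ell:E\on q,\ (\ell':Q_{\ell'})_{\ell'}\}
\end{array}
\]
A choice $p.k\{\ell:C_\ell\}_{\ell\in L}$ projects on $p$ to $k\triangleleft\{\ell:P_\ell\}_{\ell\in L}$, where $C_\ell\on p=k\triangleleft\{\ell:P_\ell\}$ for every $\ell$. On a name which an instruction does not mention, its projection equals that of each of its continuations. The projection of a sum equals that of each summand. Finally, $D\on r=\Nil$ if $r$ is mentioned nowhere in $D$.

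We say that $P$ is the \emph{endpoint projection} of $C$ if there is a projection with $C\on o=P$ and $C\on r=\Nil$ for $r\ne o$. We take $P$ closed, so the free variables of $D\on r$ are bound on the path leading to $D$. Along this path each variable has a \emph{value}. A created channel is its own value, and $p.k\langle x\rangle\to q.k'(y)$ gives $y$ the value of $x$. Let $M_D$ be the configuration of all $D\on r$, with variables replaced by their values.

\subsection{Well-Formed Choreographies}

A sum must not omit an outcome of a race. We express this as a condition on paths, adapting the persistent sets of partial-order reduction~\cite{godefroid,dpor}.

Fix a sum $\sum_i\eta_i;C_i$, and call the names mentioned by the $\eta_i$ its \emph{contenders}. Consider a finite path starting at this sum. An instruction on it \emph{precedes} a later one if they share a process name, and we close this relation transitively. Each interaction consists of two \emph{actions}, an output and an input. An action has a kind and a subject (the value of its channel), so it makes sense to say that two actions match. The \emph{past} of an action of $r$ consists of the earlier instructions on the path that mention $r$, and of all instructions preceding them. The action is \emph{early} if its past mentions no contender.

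\begin{definition}
A choreography is \emph{well-formed} if:
\begin{enumerate}
\item[(W1)] in every interaction, $k$ and $k'$ have the same value;
\item[(W2)] on every path from a sum $\sum_i\eta_i;C_i$, if two early actions match and one belongs to a contender, then they belong to the two participants of some $\eta_i$.
\end{enumerate}
\end{definition}

For a finite choreography this can be checked in polynomial time, by inspecting each path from a sum to a leaf.

\begin{example}
Suppose that $a,b,c$ have been created and $p,q,r$ have been spawned. Two clients racing for a server are described by
\begin{align*}
&p.a\langle b\rangle\to r.a(x);\ q.a\langle c\rangle\to r.a(y);\mathbf 0\\
{}+{}\ &q.a\langle c\rangle\to r.a(x);\ p.a\langle b\rangle\to r.a(y);\mathbf 0 .
\end{align*}
The first summand alone has the same projection, but it violates (W2): the action of $q$ is early and matches the first action of $r$.
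\end{example}

Under (W1), the equations for projections show that a path from $D$ to $E$ is a run from $M_D$ to $M_E$. Successive instructions mentioning $r$ produce and consume the process of $r$. So the past of an action consists of exactly the steps needed to produce its thread.

Two runs are \emph{equivalent} if they differ by the choice of new names and by swaps of adjacent steps of which the second consumes nothing produced by the first. We write $\rho\le\pi$ if some extension of $\rho$ is equivalent to $\pi$.

\begin{lemma}\label{lem:paths}
Let $C$ be well-formed with a closed endpoint projection, and let $D$ be a node of $C$.
\begin{enumerate}
\item Each member of $M_D$ is consumed on some path from $D$.
\item For each run $\rho$ from $M_D$, there is a path $\pi$ from $D$ with $\rho\le\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $D\on r\ne\Nil$, then some path from $D$ mentions $r$. The projection on $r$ is constant up to the first mention. That mention cannot spawn $r$, since the projection would then be $\Nil$. So it consumes the process of $r$.

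(2) We use induction on the length of $\rho$, for all nodes at once. The empty run is trivial. Otherwise fix a member $X$ consumed by the first step of $\rho$. We use a secondary induction on the length of a shortest path from $D$ consuming $X$. Call a member of $M_D$ \emph{exposed} if some edge leaving $D$ consumes it.

Suppose that $\rho$ consumes no exposed member. Let $e$ be the first edge of a shortest path consuming $X$. Then $\rho$ is still a run after $e$, and $e\rho$ is equivalent to $\rho e$. The secondary hypothesis gives a path $\pi$ with $\rho\le\pi$ from the child, and so $\rho\le e\pi$.

Otherwise write $\rho=\rho_0f\rho_1$, where $f$ is the first step consuming an exposed member. It suffices to show that $f$ is an edge leaving $D$. For then $\rho$ is equivalent to $f\rho_0\rho_1$, and the main hypothesis applies to $\rho_0\rho_1$ at that child. If $D$ starts with an administrative instruction, all steps consuming its exposed member are edges, and we are done.

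So let $D=\sum_i\eta_i;C_i$. Then $f$ is a communication between the thread $T$ of a contender and some thread $U$. Take any $j\in I$. Since $\rho_0$ consumes no exposed member, it is a run from $M_{C_j}$, and it is shorter than $\rho$. Hence $\rho_0\le\pi$ for a path $\pi$ from $D$ through $\eta_j$. By (1), we can extend $\pi$ until it has consumed both $T$ and $U$.

The pasts of the actions of $T$ and $U$ on $\pi$ consist of steps of $\rho_0$. If one of these pasts mentioned a contender, it would contain the first instruction of $\pi$ mentioning that contender. This instruction consumes an exposed member, which no step of $\rho_0$ does. So both actions are early, and they match. By (W2) they belong to the participants of some $\eta_i$. An early action of a contender is its first action, so $T$ and $U$ are the threads consumed by $\eta_i$. Thus $f=\eta_i$.\qed
\end{proof}

\subsection{Lock-Free Processes as Choreographies}

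\begin{theorem}\label{thm:chor}
A closed process is lock-free iff it is the endpoint projection of a well-formed choreography.
\end{theorem}
\begin{proof}
($\Leftarrow$) Let $T$ be a thread of the configuration reached by a run $\rho$. By Lemma~\ref{lem:paths}, there is a path $\pi\ge\rho$, and it can be extended until it consumes $T$. So some extension of $\rho$ consumes $T$.

($\Rightarrow$) We build $C$ from the root. At each node we keep a list of named \emph{current terms} and the values of their variables, starting with $P$ named $o$. Terms equal to $\Nil$ are removed.
\begin{itemize}
\item If the list is empty, write $\mathbf 0$.
\item If some term is not a thread, write the administrative instruction for the first such term.
\item Otherwise, write the sum of all possible communications. There is at least one, since $P$ is deadlock-free.
\end{itemize}
In each branch we update the terms and values and continue. By construction, (W1) holds and the current terms satisfy the equations for projections. To obtain a projection, it remains to see that each current term is consumed on some path.

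A term which is not a thread is consumed before the next sum. For threads, by lock-freedom, it suffices to check the conclusion of Lemma~\ref{lem:paths}(2) for this tree. Use induction on the length of $\rho$, and then on the maximal number of administrative instructions before the next sum or $\mathbf 0$. At a sum, the first step of $\rho$ is an edge. At an administrative instruction, move the corresponding step of $\rho$ to the front if there is one, and otherwise follow any edge.

For (W2), consider a path from a sum. An instruction preceded by no other is a step available at the sum. So it is one of the $\eta_i$, and mentions contenders. Every non-empty past contains such an instruction. Hence early actions have empty pasts, and their threads are present at the sum. If two of them match, their communication is listed.\qed
\end{proof}

\begin{corollary}\label{cor:chor}
Let $P$ be closed.
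\begin{enumerate}
\item If $P$ is finite, then it is deadlock-free iff it is the endpoint projection of a finite well-formed choreography. If $P$ is also race-free, all sums can be taken to have one summand.
\item If $P$ is regular and has finite width, then it is lock-free iff it is the endpoint projection of a regular well-formed choreography.
\end{enumerate}
\end{corollary}

The proof is in the appendix. By the first item, a finite process needs proper sums only if it has races.

\section{Related Work}\label{sec:rel}

The table shows which features are covered by the closest characterisations.
\begin{center}\small
\begin{tabular}{l|c|c|c|c}
&\ Races\ \ &\ Channel passing\ \ &\ Nested parallel\ \ &\ Recursion\\\hline
Provability in~\cite{AMM}&no&yes&yes&no\\
Choreographies in~\cite{AMM}\ &no&yes&no&no\\
Both, in~\cite{AMMP}&no&no&no&yes\\
Both, in this paper&yes&yes&yes&yes
\end{tabular}
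\end{center}

\noindent\textbf{Processes as Formulas.}
The interpretation of parallel composition by $\parr$ is used by Miller~\cite{miller} and Bruscoli~\cite{bruscoli}. Dual nominal quantifiers for private names were introduced by Horne, Tiu, Aman and Ciobanu~\cite{HTAC}. The logic $\PiL$ and all clauses of our translation other than the one for threads come from~\cite{AM,AMM}. Lemma~\ref{lem:game} plays the role of the rule permutation argument in~\cite{AMM}. Horne's circular sequents for multiparty compatibility also rely on race-freedom to guarantee deadlock-freedom~\cite{horne}, and Beffara interprets a proof as a particular schedule~\cite{beffara}. Tiu and Miller can quantify over all transitions of a process~\cite{TM}. They represent processes as terms, in a logic with case analysis on definitions. In the proofs-as-processes tradition, Kokke, Morris and Wadler add connectives to type a class of races~\cite{KMW}.

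\smallskip\noindent\textbf{Programming in Linear Logic.}
Writing multiset rewriting as linear clauses is standard~\cite{LO}. Encodings of the $\pi$-calculus with request tokens and a lock appear, for instance, in~\cite{hyll}. The use of an additive branch to test a copy of the state goes back to Lincoln, Mitchell, Scedrov and Shankar~\cite{LMSS}. They also prove that multiplicative-additive linear logic is PSPACE-hard, which already implies that deadlock-freedom of finite processes has some polynomial reduction to provability. That argument gives neither a translation preserving the process operators nor a treatment of recursion.

\smallskip\noindent\textbf{Choreographic Programming.}
Endpoint projection is presented in~\cite{montesi}. The completeness theorem of~\cite{AMMP} uses the same notion of lock-freedom as ours, for a fixed set of sequential processes with fixed channels. Qin, Peressotti and Montesi develop choreographies with nondeterministic choice and prove that their projections are deadlock-free~\cite{mech,QPM}. Van Glabbeek, H\"ofner and Horne give global types which are complete for lock-freedom under justness, and sound for race-free networks~\cite{GHH}. Global types with general sums of communications are used in~\cite{BD}. Condition (W2) is modelled on dynamic partial-order reduction~\cite{dpor}, which detects missing alternatives by inspecting the executions already explored.

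\section{Conclusion and Future Work}\label{sec:conc}

Race-freedom is not needed to characterise deadlock-freedom in $\PiL$, nor to obtain completeness of choreographies. We mention two questions which remain open.

\smallskip\noindent\textbf{Lower Bounds.}
Theorem~\ref{thm:size} gives only conditional optimality. We have no unconditional proof that the logarithmic factor is necessary.

\smallskip\noindent\textbf{Lock-Freedom as Provability.}
For finite processes, Theorems~\ref{thm:main} and~\ref{thm:chor} describe the same class. For recursive processes the second class is smaller, and we built its choreographies directly from runs. It would be interesting to recover them from derivations, through a fairness condition like the one in~\cite{AMMP}.

\appendix
\section{Additional Proofs}

\subsubsection*{Proof of Corollary~\ref{cor:circular}.}
Take the derivation given by the strategy of Lemma~\ref{lem:complete}, with two changes. Between rounds, Prover discards $\msg{own}{s,x}$ if $x$ is no longer free in $M$. Whenever a unit is deleted by $\cl{mix}$, the store entries of variables which no longer occur in the sequent go to the premise proving that unit. This happens in every round. The strategy never uses these messages and entries again.

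Let $w$ be the width. Between rounds there are at most $w$ bodies, reserves and leaves. Each thread is obtained from a subterm of $P$ by substituting names and possibly resolving a choice, so there are finitely many threads up to renaming. The numbers of ownership messages and store entries are therefore bounded. Each round, including registration, contributes a finite open derivation. Hence only finitely many judgements occur, up to renaming. Cut each branch at its first repetition. The result is finite by K\"onig's lemma.\qed

\subsubsection*{Proof of Theorem~\ref{thm:size}.}
First, a derivation of a finite sequent of size $\sigma$ has fewer than $2^\sigma$ nodes. This follows by induction: a $k$-ary $\with$ has $k$ premises of size at most $\sigma-k$, and every other rule has at most two premises, of size at most $\sigma-1$. Starting from the empty store, all stores have at most $\sigma$ entries. After renumbering variables, a derivation can thus be guessed and checked in time $2^{O(\sigma)}$.

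So it suffices to compute in polynomial time, for a fixed machine and an input of $m$ integers, a closed process of size $O(m)$ which is deadlock-free iff the machine does not accept.

The machine has a fixed program, finitely many registers, and $q=O(m)$ memory cells. The first $m$ cells contain the input. All values, including the program counter, lie in $\{0,\dots,q-1\}$, and the machine halts within $q$ steps. Its instructions are assignment of a constant or register, successor modulo $q$, indirect load and store, guessing a value, jump on equality, accept and reject.

Let $\mathit{sel}(v,v',j,j')$ be $j$ if $v=v'$, and $j'$ otherwise. One step of the machine is simulated by a straight-line sequence, of constant length, of the operations successor, load, store, guess and $\mathit{sel}$. To do so, compute for each program line the new registers, the new counter, and an address and a value to be stored. Select among these by the current counter, and perform the store. A line which does not store rewrites an old value, and a halting line changes nothing. Repeating this $q$ times gives a straight-line program of length $O(q)$. A final $\mathit{sel}$ computes $z=1$ if the machine has accepted, and $z=0$ otherwise.

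Regard each value $v<q$ as a channel name, and take one more name $g$. The process consists of a main component and, for each $v$, of the two threads
\[
g!\langle v\rangle.\Nil\qquad\text{and}\qquad
\mathit{Cell}(v,a,b,c)=v!\langle a\rangle.v!\langle b\rangle.v!\langle c\rangle.\Nil .
\]
Here $a$ is the successor of $v$, $b$ is the content of cell $v$, and $c$ is a scratch field. All names are restricted. The main component runs the straight-line program, with $Q$ below standing for the rest of it.
\begin{itemize}
\item A guess is $g?(v).(g!\langle v\rangle.\Nil\mid Q)$.
\item Reading or updating a field is $v?(a).v?(b).v?(c).(\mathit{Cell}(v,a,b',c')\mid Q)$, for suitable $b',c'$. This implements successor, load and store.
\item For $\mathit{sel}(v,v',j,j')$, write $j'$ in the scratch field of $v'$, then write $j$ in that of $v$, and then read that of $v'$.
\end{itemize}
At the end, the main component consumes all cells and all $q$ outputs on $g$ without recreating them, and becomes $z!\langle z\rangle.\Nil\mid 0?(y).\Nil$.

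Up to that point only the main component performs inputs, and it never blocks. The runs correspond to the sequences of guesses. The last two threads form a dead configuration iff $z=1$. The process has size $O(q)=O(m)$, as required.\qed

\subsubsection*{Proof of Corollary~\ref{cor:chor}.}
The right-to-left implications follow from Theorem~\ref{thm:chor}. For the others we inspect its construction.

(1) The tree is finitely branching and its paths are runs of $P$, so it is finite if $P$ is. Suppose that $P$ is also race-free, and keep one summand $\eta;E$ of each sum $D$. All paths still end in $\mathbf 0$ with no current terms, so the projection is unchanged. For (W2), let $T$ and $T'$ be the threads of $\eta$, and let $U$ be the thread of an early action matching $T$. Running the past of that action from $M_D$ reaches a configuration containing $T$, $T'$ and $U$. Both $T'$ and $U$ match $T$, so they start with the same constructor on the same subject. Race-freedom gives $U=T'$.

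(2) The subtree at a node is determined, up to renaming, by the list of current terms and by which of their free variables have equal values. Each current term is a subterm of $P$, possibly with a choice resolved, so there are finitely many up to renaming. At a sum, the length of the list is bounded by the width. Hence there are finitely many subtrees rooted at sums, up to renaming. The root, and each sum, is followed by finitely many nodes before the next sums are reached. So the choreography is regular.\qed

\end{document}
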